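# Closing of the Gap between a Fractional Chern Insulator and a Tao–Thouless State in Synthetic Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions along a synthetic dimension have infinite range. Simulations of small Harper–Hofstadter tori indicate that they can turn a Laughlin state into a Tao–Thouless density wave while the gap stays open. We solve the strongly interacting end of this path in the thermodynamic limit, on the full lattice and without band projection. We prove that the ground states form a Tao–Thouless doublet with Chern number $1/2$ per state, and that the gap above it is $(1+o(1))\,4\pi^2t/L_y^2$, where $t$ is the hopping and $L_y$ the synthetic length. This is a vanishing fraction $\pi/L_y$ of the cyclotron energy, so the path is not uniformly gapped. A second bound, valid at any flux and for density–density interactions of any range, shows that the gap closes whenever the Tao–Thouless order becomes perfect.

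**Introduction —** Coupling the internal states of an atom adds a synthetic direction to a one-dimensional lattice, and the phases of the couplings supply a magnetic flux [1]. Such Hall systems can now be closed into a torus [2]. Their interactions are unusual, because atoms far apart along the synthetic direction share a physical site and repel at full strength.

These interactions favor crystals resembling the Tao–Thouless states of a thin torus [3,4]. The crystals and their fractional pumping have been studied on narrow ladders [5–7], including at infinite repulsion [8]. Saito and Furukawa derived them within the lowest Landau level and noted that different crystals become nearly degenerate when the orbitals overlap strongly [9]. Recent rigorous results on fractional Hall gaps concern short-range pseudopotentials, on the sphere [10] or the thin torus [11], and do not cover these interactions.

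Geraghty, Nardin, Mazza and Rizzi [12] followed a bosonic Laughlin state as the repulsion along the synthetic direction is increased. On lattices of up to $16\times8$ sites they found that it becomes a momentum-space density wave. In exact diagonalization the Chern number was unchanged and the gap stayed open. They proposed this as a route between trivial and topological states that avoids a gap closing.

In this Letter we determine what survives at large size. We prove that the strong-coupling doublet, its order and its Chern number persist, and that the gap does not. We obtain the exact leading asymptotics of the gap and identify the excitations that close it.

**The model —** We consider $N$ hard-core bosons on an $L_x\times L_y$ torus, with the Hamiltonian of Ref. [12],

$$
H=-t\sum_{x,y}\left(a^\dagger_{x+1,y}a_{x,y}+e^{i\alpha x}a^\dagger_{x,y+1}a_{x,y}+\text{H.c.}\right)+U_{\rm i}\sum_{x,\,y<y'}n_{x,y}n_{x,y'} . \tag{1}
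$$

Here $y$ is the synthetic coordinate and $\alpha L_x\in2\pi\mathbb Z$. We allow boundary twists $2\pi\theta_x$ and $2\pi\theta_y$. The levels are $E_0\le E_1\le\dots$. We call the two lowest states the doublet and $\Delta=E_2-E_1$ the gap.

Hopping along $y$ is diagonal in the modes

$$
b^\dagger_{x,k}=L_y^{-1/2}\sum_y e^{2\pi i(k+\theta_y)y/L_y}a^\dagger_{x,y},
$$

which have energy $-2t\cos[\alpha x-2\pi(k+\theta_y)/L_y]$. We call $k\in\mathbb Z_{L_y}$ the *label* of a particle. The sum $K_y$ of all labels is conserved modulo $L_y$.

The thermodynamic limit of Ref. [12] keeps both the filling factor $\nu$ and the column density $N/L_x$ equal to $1/2$. It is the case $r=2$ of

$$
\alpha=\frac{2\pi}{L_y},\qquad L_x=rL_y=2N,\qquad L_y\to\infty, \tag{2}
$$

with $r$ a fixed positive integer. The synthetic circumference is then $\sqrt{2\pi L_y}$ magnetic lengths. Since the flux decreases with size, energies should be measured against the cyclotron energy $\omega_c=2t\alpha$.

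**Topological signatures at strong coupling —** Our main result describes the bottom of the spectrum. All proofs are in the Appendices.

**Theorem 1.** *Take the limit (2) with $U_{\rm i}/(tL_y^3)\to\infty$, or with $U_{\rm i}=\infty$. The following hold uniformly in the twists.*

*(i) The splitting $E_1-E_0$ is $o(t/L_y^2)$, and*

$$
\Delta=(1+o(1))\,\frac{4\pi^2t}{L_y^2},\qquad\text{so that}\qquad \frac{\Delta}{\omega_c}=(1+o(1))\,\frac{\pi}{L_y}. \tag{3}
$$

*The $4N$ levels $E_2,\dots,E_{4N+1}$ all lie at $(1+o(1))\Delta$ above the doublet.*

*(ii) In every state of the doublet, the labels read along $x$ form a Tao–Thouless pattern $c,c+2,c+4,\dots$ with probability $1-o(1)$. For $U_{\rm i}=\infty$ and large $L_y$, the probability is exactly one.*

*(iii) The doublet has total Chern number $1$, up to the choice of orientation.*

The mechanism is as follows. At $U_{\rm i}=\infty$ the particles cannot pass each other, so their cyclic sequence of labels is conserved, as in other impenetrable chains [8,13]. Particle $j$ moves in a shallow cosine well centered at its label $k_j$. When the wells are equally spaced, the particles form a one-dimensional Coulomb crystal whose vibrations cost an energy of order $\omega_c$.

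A much cheaper excitation moves one well by one site. The particle cannot follow, because its neighbors hold it in place, and the cost is only $2t(1-\cos\alpha)\simeq t\alpha^2$. The main work is to show that none of the exponentially many other label sequences costs less. We prove that the energy is a submodular function of the labels. This reduces the problem to periodic arrays of single defects, whose energy we then bound.

**On the absence of a uniform gap —** The closing is not special to the limit (2). For even $L_y$, Tao–Thouless order is measured by

$$
S=\sum_{x,k}(-1)^k\,b^\dagger_{x,k}b_{x,k}.
$$

Let $m$ be the largest value of $|\langle S\rangle|/N$ over normalized states of the doublet. Perfect order gives $m=1$.

**Theorem 2.** *Take any size and flux, with no twist. Suppose that the doublet has a basis of eigenstates whose momenta $K_y$ do not differ by $\pm1$.*

*(a) Let $L_y$ be even. For any interaction that is diagonal in the site occupations and invariant under translations along $y$,*

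$$
\Delta\le 8t\sin^2\!\Big(\frac{\pi}{L_y}\Big)\,\frac{N(1-m^2)+2}{m^2}. \tag{4}
$$

*(b) For the Hamiltonian (1) with $N<L_x$ and $U_{\rm i}\ge18tN$,*

$$
\Delta\le4t\sin^2\!\Big(\frac{\pi}{L_y}\Big)+\frac{16t^2N}{U_{\rm i}}. \tag{5}
$$

The momenta of a Laughlin or Tao–Thouless doublet at $\nu=1/2$ differ by $0$ or $L_y/2$, and they cannot change while $\Delta>0$. For $L_y\ge3$, the hypothesis therefore holds along any gapped path starting from either.

Part (a) combines the single-mode bound [14] with an uncertainty relation familiar from spin squeezing [15]. Known sum-rule bounds limit topological gaps to the scale $\omega_c$ [16]. In those units, (4) gives

$$
\frac{\Delta}{\omega_c}\le2\pi\nu\,\frac{L_x}{L_y}\,\frac{1-m^2+2/N}{m^2}. \tag{6}
$$

At fixed filling and aspect ratio, the right side vanishes as $N\to\infty$ and $m\to1$. This includes the usual two-dimensional limit at fixed flux.

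**Adiabatic connection —** By (5), a path in the limit (2) that reaches $U_{\rm i}\gg tL_y^2$ cannot keep $\Delta/\omega_c$ bounded below. By (6), no change in the range or profile of the interaction can repair this, as long as the path ends in a perfectly ordered state. Small systems give little warning: at $L_y=4$, where the spectrum of Ref. [12] is shown, $\pi/L_y$ is still about $0.8$.

The lowest excitations change $K_y$, so one might hope that selection rules protect a ramp of $U_{\rm i}$. However, raising one label and lowering another produces states with the same translation quantum numbers as the doublet. In the regime of Theorem 1 they lie at most $(2+o(1))\Delta$ above it, so the gap also closes within these symmetry sectors.

The response to pinning changes with size as well. Along (2), a repulsive potential $\delta\,n_{1,1}$ increases the splitting of an isolated doublet by at most $\delta/L_y$, for every $U_{\rm i}$ (see Appendices). The plateau of order $\delta$ reported in Ref. [12] therefore cannot continue to large $L_y$.

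**Discussion —** The strong-coupling state of model (1) carries a fractional Chern number, but its gap lies below the cyclotron scale by a factor of order $N$. The adiabatic route of Ref. [12] can still be useful for a short synthetic dimension, and (3) gives the cost of enlarging it.

We do not prove a lower bound on the gap at small or intermediate $U_{\rm i}$, so its minimum along the path may be smaller than (3). Our bounds also leave room for a gapped state with partial order, $0<m<1$.

## Appendices

We set $t=1$ throughout.

**Finite interaction strength —** Let $P$ project onto states with at most one boson per column, and put $Q=1-P$ and $H_\infty=PHP$. The hopping term has norm at most $4N$.

A hop from the range of $P$ to that of $Q$ creates exactly one doubly occupied column $x$, which was occupied before. The particle comes from $x\pm1$, and each of these two hops has norm at most $\sqrt2$. Different $x$ give orthogonal states, so $\|QHP\|^2\le8N$. For $U_{\rm i}\ge18N$, the Cauchy–Schwarz inequality gives

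$$
H\ge(H_\infty-\eta)P+5NQ,\qquad \eta=16N/U_{\rm i}. \tag{7}
$$

By the min–max principle,

$$
E_i(\infty)-\eta\le E_i(U_{\rm i})\le E_i(\infty), \tag{8}
$$

and the same holds within each $K_y$ sector.

**Variational bounds on the gap —** We prove Theorem 2. Write $\kappa=2\pi/L_y$, and let $\psi_0,\psi_1$ be the given eigenstates.

*Part (a).* In first quantization put $z_j=e^{i\kappa y_j}$ and $Z=\sum_jz_j$. The operator $Z$ is normal and preserves the hard-core constraint. It commutes with every term of $H$ except the $y$-hopping $H_y$. Hence

$$
\langle Z\psi_i,(H-E_i)Z\psi_i\rangle+\langle Z^\dagger\psi_i,(H-E_i)Z^\dagger\psi_i\rangle=|e^{i\kappa}-1|^2\langle-H_y\rangle\le8N\sin^2\frac\kappa2 .
$$

Both trial states have momentum shifted by one unit, so they are orthogonal to the doublet. This gives $\Delta\|Z\psi_i\|^2\le4N\sin^2(\kappa/2)$. For any unit vector $\psi$ in the doublet it follows that

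$$
\Delta\,\|Z\psi\|^2\le8N\sin^2(\kappa/2). \tag{9}
$$

Let $\tau_j$ translate particle $j$ by $L_y/2$, acting in the unconstrained $N$-particle space. Then $S=\sum_j\tau_j$ and $\tau_jz_j=-z_j\tau_j$. The operator $z_j^\dagger(1-\tau_j)/2$ is therefore a spin-$\frac12$ raising operator with $\sigma^z=\tau_j$. The sum $J$ of these operators obeys

$$
[Z,J]=-S,\qquad 2(J^\dagger J+JJ^\dagger)\le N(N+2)-S^2,
$$

where the inequality says that the total spin is at most $N/2$. Choosing $\psi$ with $|\langle S\rangle|=mN$, we find

$$
m^2N^2\le\|Z\psi\|^2\big(\|J\psi\|+\|J^\dagger\psi\|\big)^2\le\|Z\psi\|^2\,N\,[N(1-m^2)+2].
$$

Together with (9), this proves (4).

*Part (b).* Fix a label sequence $k$. Consider the hopping and potential terms of $H_\infty$ on positions $x_1<\dots<x_N<x_1+L_x$, modulo a common shift by $L_x$. By the Perron–Frobenius theorem there is a unique positive ground state, of energy $\mathcal E(k)$. It is invariant under the cyclic relabelings that fix $k$, so it is a physical state.

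Let $e_j$ be the unit vectors. Using this ground state as a trial state for $k\pm e_1$ gives

$$
\mathcal E(k+e_1)+\mathcal E(k-e_1)\le2\mathcal E(k)+4(1-\cos\kappa).
$$

Apply this to the best sequence in the momentum sector of $\psi_0$. By (8), an adjacent sector contains a level at or below $E_0+\eta+4\sin^2(\kappa/2)$. That level is not in the doublet, which proves (5). ∎

**Mapping to ordered oscillators —** From now on we work along (2) and write $M=L_y$, $L=L_x$ and $\theta=\theta_y$. Constants implied by $\lesssim$ and all $o(1)$ terms depend only on $r$. In particular they are uniform in the twists.

Up to a constant, $H_\infty=T+V$. Here $T$ is the $x$-hopping plus $2/\sin(\pi/L)$, and

$$
V=\sum_j2(1-\cos\alpha w_j),\qquad w_j=x_j-k_j-\theta,
$$

with the integer $k_j$ chosen so that $|w_j|\le M/2$. We have $T\ge0$. Indeed, replacing a wavefunction by its norm over the labels cannot raise the hopping energy above its original value, and $-2/\sin(\pi/L)$ is the ground energy of untwisted spinless hard-core bosons.

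Lift the positions to integers $x_1<\dots<x_N<x_1+L$, and write $x_j=2j+u_j$ and $k_j=2j+s_j$. Then $u$ ranges over

$$
\Omega=\{u\in\mathbb Z^N:\ u_{j+1}\ge u_j-1\ \text{ for all }j\in\mathbb Z_N\}.
$$

The lift is unique up to powers of $D:(u_j,s_j)\mapsto(u_{j+1}+2,\,s_{j+1}+2)$.

Let $\mathcal G$ be the set of configurations with $|w|^2=\sum_jw_j^2\le M^{1.05}$. Hops inside $\mathcal G$ conserve $s$, and $D$ acts freely on $s$. The restriction of $H_\infty$ to $\mathcal G$ is thus a direct sum of blocks, one for each $D$-orbit of $s\in\mathbb Z^N$. In each block the twist $\theta_x$ is removed by attaching to the basis states the phase

$$
e^{2\pi i\theta_xW},\qquad W=\sum_j\lfloor(x_j-1)/L\rfloor. \tag{10}
$$

Constant $s$ gives two blocks, which are the Tao–Thouless patterns.

We compare block $s$ with $H[\theta+s]$, where

$$
H[\sigma]=T+\alpha^2|u-\sigma|^2\quad\text{on }\ell^2(\Omega),\qquad\sigma\in\mathbb R^N.
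$$

A scalar $\sigma$ stands for a constant vector. This operator has discrete spectrum and a unique positive ground state $\psi_\sigma$, of energy $E[\sigma]$. The energy is invariant under $\sigma\to\sigma+1$ and under the rotation $R$ of the index $j$. We write $\operatorname{osc}s=\max_js_j-\min_js_j$.

**Lemma 1.** *Uniformly in $\theta\in\mathbb R$, we have $E[\theta]\lesssim\alpha\log M$, the gap of $H[\theta]$ is $\gtrsim\alpha$, and $\langle u_j-\theta\rangle=o(1)$ in $\psi_\theta$.*

**Lemma 2.** *Uniformly in $\theta$ and $s\in\mathbb Z^N$,*

$$
E[\theta+s]-E[\theta]\ge(1-o(1))\,\alpha^2\operatorname{osc}s .
$$

**Spectrum at fixed labels —** We prove Lemma 1. Ordered oscillators are a standard form of one-dimensional jellium [17], and the limit below is the massless Schwinger model on a circle, whose solution is well known [18]. We give the convergence argument because we need it uniformly in $\theta$.

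*Step 1: kinetic energy.* Let $p$ run over the $L$ momenta in $\frac{2\pi}L(\mathbb Z+\frac{N+1}2)$ modulo $2\pi$. For a set $I$ of $N$ momenta, let $S_I=\det(e^{ipx_j})_{p\in I,\,j}$. Write $\bar u$ for the mean of the $u_j$. Bloch decomposition with respect to $D$ shows that

$$
e^{i\varphi(\bar u-\theta)/2}S_I,\qquad-\pi\le\varphi<\pi, \tag{11}
$$

is a complete orthogonal system. The prefactor shifts every momentum by $\varphi/L$, so $T$ has the eigenvalue $2/\sin(\pi/L)-2\sum_{p\in I}\cos(p+\varphi/L)$.

The Fermi sea is $|p|<\pi/2$. Let $\varepsilon_p\in\{\frac12,\frac32,\dots\}$ be the distance from $p$ to the nearer Fermi point, in units of $2\pi/L$. Let $\nu_p$ count particles outside the sea and holes inside it, and define the *level* $\Lambda=\sum_p\varepsilon_p\nu_p$. Each value of $\varepsilon_p$ occurs at most four times, so $(\sum_p\nu_p)^2\lesssim\Lambda$.

The sea has nonnegative energy at every $\varphi$. Each particle or hole adds $2|\cos(p+\varphi/L)|\ge8(\varepsilon_p-\frac12)/L$. Therefore

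$$
LT\ge5\Lambda-11. \tag{12}
$$

*Step 2: potential energy.* Put $\ell_{ij}=x_j-x_i$. The identity $\sum_{i<j}(j-i)\ell_{ij}=\frac N2\sum_{i<j}\ell_{ij}$ gives

$$
\sum_j(u_j-\bar u)^2=\frac1N\sum_{i<j}\ell_{ij}(\ell_{ij}-L)+\text{const}=\frac1{4N}\sum_{n=1}^{L-1}\frac{|\rho_n|^2}{\sin^2(\pi n/L)}-\frac N4,
$$

where $\rho_n=\sum_je^{2\pi inx_j/L}$. The second equality is the Fourier series of $\ell(\ell-L)$, with the constant fixed at $u=0$. Thus $LH[\theta]=h+C_M$, with

$$
h=LT+g(\bar u-\theta)^2+\sum_{n=1}^Nc_n(\rho_n^\dagger\rho_n-n),\qquad g=2\pi^2r^2 .
$$

Here $c_n=g/[2N^2\sin^2(\pi n/L)]$, halved for $n=N$. We have $c_n\le g/(2n^2)$, and $c_n\to4r^2/n^2$ at fixed $n$. Also $C_M\le\sum_nnc_n\lesssim\log M$.

*Step 3: short waves.* In terms of fermion operators, $\rho_n=\sum_pf^\dagger_{p+q}f_p$ with $q=2\pi n/L$. For $1\le n\le N$, split this sum as $B^\dagger+B'+B''$. The part $B^\dagger$ contains the $n$ terms that leave the sea, $B'$ contains the $n$ terms that enter it, and $B''$ is the rest.

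For a unit vector $\chi$, each term of $B\chi$ has norm at most $\langle\nu_p\rangle^{1/2}$, with a different $p$ for each term. Summing over these $n$ momenta,

$$
\|B\chi\|\le\Big(\sum_p\varepsilon_p^{-1}\Big)^{1/2}\langle\Lambda\rangle^{1/2}\lesssim\big(\langle\Lambda\rangle\log2n\big)^{1/2}.
$$

The same bound holds for $B'$. The operator $B''$ only moves existing particles and holes, so $\|B''\chi\|\lesssim\|\sum_p\nu_p\chi\|\lesssim\langle\Lambda\rangle^{1/2}$. Finally,

$$
[B,B^\dagger]=n-\sum_p(\nu_p+\nu_{p+q}),
$$

summed over the terms of $B$. Together these give $\big|\,\|\rho_n\chi\|-\sqrt n\,\big|\lesssim(\langle\Lambda\rangle\log2n)^{1/2}$. It follows that

$$
\pm\sum_{n>n_0}c_n(\rho_n^\dagger\rho_n-n)\lesssim\sum_{n>n_0}\frac{\sqrt{n\log 2n}}{n^2}\,(1+\Lambda)\lesssim n_0^{-1/3}(1+\Lambda). \tag{13}
$$

Take $n_0$ large and fixed, and use $\rho_n^\dagger\rho_n\ge0$ for $n\le n_0$. With (12) we obtain

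$$
h\ge4\Lambda+g(\bar u-\theta)^2-C. \tag{14}
$$

*Step 4: the limit.* Let $\mathcal F$ have as its basis the finite particle–hole excitations $\lambda$ that are neutral at each Fermi point, and let $|\lambda|$ denote their level. Define

$$
\iota(f\otimes\lambda)\propto\int d\varphi\,f(\varphi)\,e^{i\varphi(\bar u-\theta)/2}S_\lambda .
$$

The interval $|\varphi-2\pi l|<\pi$ corresponds to the states (11) with $l$ particles transferred between the Fermi points. Their level is $l^2+|\lambda|$. For any fixed $\Lambda_0$ and large $M$, the map $\iota$ is therefore unitary between the subspaces of level at most $\Lambda_0$ in $L^2(\mathbb R)\otimes\mathcal F$ and in $\ell^2(\Omega)$.

Call a finite sum of vectors $f\otimes\lambda$ with $f\in C_c^\infty$ a test vector. On test vectors, $\bar u-\theta$ acts as $2i\partial_\varphi$. For fixed $n$ and large $M$, $\rho_n$ acts as $\sqrt n\,(\beta_n^\dagger+\beta_{-n})$, where the $\beta_{\pm n}$ are the usual bosons at the two Fermi points [19]. They generate $\mathcal F$, and $|\lambda|=\sum_{n\ne0}|n|\beta_n^\dagger\beta_n$. On bounded levels, $LT$ converges uniformly to $\varphi^2/\pi+4\pi|\lambda|$.

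By (13), the quadratic form of $h$ converges on test vectors to that of

$$
h_\infty=\frac{\varphi^2}\pi-4g\,\partial_\varphi^2+\sum_{n\ge1}\Big[\Big(4\pi n+\frac{4r^2}n\Big)(\beta_n^\dagger\beta_n+\beta_{-n}^\dagger\beta_{-n})+\frac{4r^2}n(\beta_n\beta_{-n}+\text{H.c.})\Big].
$$

This form also obeys (13), and test vectors are dense in its domain. A Bogoliubov transformation with square-summable angles gives the frequencies $(16\pi^2n^2+32\pi r^2)^{1/2}$, $n\in\mathbb Z$. So $h_\infty$ has a unique ground state and a positive gap. The ground state is a real Gaussian in $\varphi$, and hence has $\langle i\partial_\varphi\rangle=0$.

*Step 5: convergence of low levels.* Take any sequence of twists and unit vectors $\chi_M$ with bounded $\langle h\rangle$. By (14), their weight above level $\Lambda_0$ is $O(1/\Lambda_0)$, and $\|(\bar u-\theta)\chi_M\|$ is bounded. Pairing with test vectors shows that each component $f_\lambda(\varphi)$ is bounded in $H^1_{\rm loc}$. By Rellich's theorem, a subsequence converges in norm to some $\chi$, under the identification $\iota$.

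The terms $\langle LT\rangle$, $\|(\bar u-\theta)\chi_M\|^2$ and $\|\rho_n\chi_M\|^2$ are lower semicontinuous in this limit. For the first, restrict to bounded levels. For the others, pair with test vectors. Using (13) and letting $n_0\to\infty$ gives

$$
\liminf\,\langle\chi_M,h\chi_M\rangle\ge\langle\chi,h_\infty\chi\rangle .
$$

Apply this to the span of the two lowest eigenvectors, and use test vectors for the matching upper bounds. By min–max, the two lowest eigenvalues of $h$ converge to those of $h_\infty$, and the ground state converges up to a phase. This gives the energy and gap bounds.

The vectors $(\bar u-\theta)\psi_\theta$ are bounded and converge weakly, so $\langle\bar u-\theta\rangle\to0$. Rotation invariance gives the same for each $u_j$. ∎

**Energy of label defects —** We prove Lemma 2.

*Step 1: submodularity.* With $\vee$ and $\wedge$ the componentwise maximum and minimum, we claim that

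$$
E[\sigma\vee\sigma']+E[\sigma\wedge\sigma']\le E[\sigma]+E[\sigma']. \tag{15}
$$

Let $\mathcal Z(\sigma)=\langle0|e^{-\beta H[\sigma]}|0\rangle$, where $|0\rangle$ is the configuration $u=0$. By the Trotter–Chernoff formula with time step $\epsilon$, it is a limit of finite sums over paths $u_j(\tau)$. Up to a constant, the weight of a path is a product of three kinds of factors:

- $\gamma(u_j(\tau+1)-u_j(\tau))$, with $\gamma(0)=1$, $\gamma(\pm1)=\epsilon$ and $\gamma=0$ otherwise;
- the indicator of $u_{j+1}(\tau)-u_j(\tau)\ge-1$;
- $\exp[-\epsilon\alpha^2(u_j(\tau)-\sigma_j)^2]$.

Each factor is a log-concave function $\phi$ of a difference, and so obeys

$$
\phi(a-b)\,\phi(a'-b')\le\phi(a\vee a'-b\vee b')\,\phi(a\wedge a'-b\wedge b').
$$

The four functions theorem [20] concerns nonnegative functions on a finite distributive lattice. It states that $F_1(a)F_2(b)\le F_3(a\vee b)F_4(a\wedge b)$ for all $a,b$ implies $\sum F_1\sum F_2\le\sum F_3\sum F_4$. Applied to the path weights, it gives

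$$
\mathcal Z(\sigma)\mathcal Z(\sigma')\le\mathcal Z(\sigma\vee\sigma')\mathcal Z(\sigma\wedge\sigma').
$$

Since $\psi_\sigma(0)>0$, letting $\beta\to\infty$ proves (15).

*Step 2: reduction to periodic defects.* This step uses the level-set decomposition of discrete convex analysis [21] and the "atom" argument for transitive graphs [22].

Put $\mathsf e(s)=E[\theta+s]-E[\theta]$, which vanishes on constant integer vectors. If $\min s=0$, then (15) applied to $s$ and $1$ gives $\mathsf e(s)\ge\mathsf e(s\wedge1)+\mathsf e((s-1)\vee0)$. By induction, $\mathsf e(s)$ is at least the sum of $\mathsf e$ over the indicators of the proper nonempty sets $\{j:s_j\ge l\}$, $l\in\mathbb Z$. Hence

$$
\mathsf e(s)\ge\mathsf e_*\operatorname{osc}s,\qquad\mathsf e_*=\min_{\emptyset\ne A\ne\mathbb Z_N}\mathsf e(1_A).
$$

Since $\mathsf e(1_{A^c})=\mathsf e(-1_A)$, the minimum is attained by some $\pm1_A$ with $|A|\le N/2$. Choose a minimizer with $|A|$ as small as possible.

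Suppose a rotated copy $A'$ meets $A$. Then $A\cap A'$ and $A\cup A'$ are both proper and nonempty, so (15) makes both minimizers. Minimality forces $A'=A$. Thus $A$ is, up to rotation, a subgroup $d\,\mathbb Z_N$ with $d\ge2$ and $|A|=N/d$. It remains to show that $\mathsf e(\pm1_A)\ge(1-o(1))\alpha^2$ for these sets. In the next two steps we write $v=u-\theta$.

*Step 3: few defects, $|A|\le M^{3/4}$.* With $Y=\sum_{j\in A}v_j$,

$$
H[\theta\pm1_A]=H[\theta]+\alpha^2|A|\mp2\alpha^2Y .
$$

Write a unit vector as $a\psi_\theta+\chi$ with $\chi\perp\psi_\theta$, and put $G=\langle\chi,(H[\theta]-E[\theta])\chi\rangle$. Lemma 1, rotation invariance and $T\ge0$ give

$$
\langle\psi_\theta,Y\psi_\theta\rangle=o(|A|),\qquad\|Y\psi_\theta\|\lesssim|A|\sqrt{\log M},
$$

$$
\|\chi\|^2\lesssim G/\alpha,\qquad\alpha^2\langle\chi,|v|^2\chi\rangle\lesssim G\log M .
$$

Put $\zeta=(\alpha|A|\log M)^{1/2}$, which is $o(1)$. Using $Y^2\le|A||v|^2$, we find

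$$
\alpha^2|\langle\chi,Y\chi\rangle|\lesssim\zeta G,\qquad\alpha^2|\langle\chi,Y\psi_\theta\rangle|\lesssim\zeta\,(G\alpha^2|A|)^{1/2}.
$$

The expectation of $2\alpha^2Y$ is therefore $o(G+\alpha^2|A|)$. This gives $\mathsf e(\pm1_A)\ge(1-o(1))\alpha^2|A|$.

*Step 4: many defects, $|A|>M^{3/4}$.* With $Y'=\sum_j(1_A(j)-1/d)\,v_j$,

$$
H[\theta\pm1_A]=H[\theta\pm1/d]+\alpha^2|A|(1-1/d)\mp2\alpha^2Y'. \tag{16}
$$

The Hellmann–Feynman formula and Lemma 1 give $\partial_\theta E[\theta]=-2\alpha^2N\langle\bar u-\theta\rangle=o(\alpha^2N)$. Hence $E[\theta\pm1/d]=E[\theta]+o(\alpha^2|A|)$.

We bound $Y'$ by a selection rule. On the states (11), the rotation $R$ has eigenvalue $\exp(-2i\sum_{p\in I}p)$. The sea contributes $1$, and each particle or hole contributes $-e^{\pm2\pi i\varepsilon_p/N}$. Their total number is even, so the eigenvalue is $e^{2\pi in/N}$ for some $|n|\le\Lambda$.

Let $\Pi$ project onto the eigenvalues $e^{2\pi in/N}$ of $R$ with $|n|<|A|/2$. It commutes with $T$ and $|v|^2$. By (12), $T\ge(|A|/L)(1-\Pi)$ for large $M$. The operator $Y'$ changes $n$ by nonzero multiples of $|A|$ modulo $N$, so $\Pi Y'\Pi=0$.

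Let $\chi$ be the ground state of (16). The trial state $\psi_\theta$ shows that its energy is $\lesssim\alpha\log M$. Thus $\langle T\rangle\lesssim\alpha\log M$ and $\langle|v|^2\rangle\lesssim M\log M$ in $\chi$. Since $Y'^2\le|A||v|^2$,

$$
|\langle\chi,Y'\chi\rangle|\le\|(1-\Pi)\chi\|\,\big(\|Y'\chi\|+\|Y'\Pi\chi\|\big)\lesssim\sqrt M\log M=o(|A|).
$$

Equation (16) now gives $\mathsf e(\pm1_A)\ge(\frac12-o(1))\alpha^2|A|$, which exceeds $\alpha^2$. ∎

**Return to the lattice Hamiltonian —** We prove parts (i) and (ii) of Theorem 1.

*Step 1: localization in $\mathcal G$.* We use an Agmon estimate [23]. Let $\psi$ be a normalized eigenvector of $T+V$ with energy $E\lesssim\alpha\log M$. Here $V=\sum_jV_j$ may be either the cosine or the quadratic potential. In both cases, a hop of particle $j$ changes $V$ by at most $2\alpha\sqrt{V_j}+\alpha^2$.

Put $F=\exp[\min(V,1)/(7\alpha)]$. Summing over configurations $\xi$ and their neighbors $\xi'$,

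$$
\langle F^2(V-E)\rangle\le\langle F\psi,(T+V-E)F\psi\rangle\le\tfrac12\sum_{\xi}\sum_{\xi'\sim\xi}|\psi(\xi)|^2\,[F(\xi')-F(\xi)]^2\le\langle F^2(\tfrac12V+N\alpha^2)\rangle .
$$

The last step uses $(e^a-1)^2\le3a^2$ for $|a|\le1$, and the fact that hops from $V>2$ do not change $F$. Thus $\langle F^2(V-2E-2N\alpha^2)\rangle\le0$, where $2E+2N\alpha^2\lesssim M^{-1}\log M$.

If $|w|^2\ge M^{1.05}/2$, then $V\gtrsim M^{-0.95}$. The weight of $\psi$ on this region is therefore at most $\exp(-cM^{0.05})$ for some $c>0$. Since $\|T\|\lesssim N$, cutting such eigenvectors off inside $\mathcal G$ changes their overlaps and energies by less than any power of $1/M$.

*Step 2: comparison of potentials.* In block $s$, the constraint defining $\Omega$ gives $w_{j+i}\ge w_j-i-\operatorname{osc}s$. A large $|w_j|$ thus forces a run of large values on one side of $j$, and

$$
\max_j|w_j|\le\operatorname{osc}s+(3|w|^2)^{1/3}.
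$$

On $\mathcal G$ this yields $\sum_jw_j^4\le|w|^3\max_j|w_j|\lesssim M^{1.93}(1+\operatorname{osc}s)$. The cosine potential therefore satisfies

$$
0\le\alpha^2|w|^2-V\le\frac{\alpha^4}{12}\sum_jw_j^4\le o(\alpha^2)\,(1+\operatorname{osc}s). \tag{17}
$$

*Step 3: counting levels.* By (17) and Lemma 2, every nonconstant block lies above $E[\theta]+(1-o(1))\alpha^2$. By Lemma 1, each of the two constant blocks has its lowest level above $E[\theta]-o(\alpha^2)$ and its next level above $E[\theta]+c\alpha$. By Step 1, the resulting lower bounds carry over to the three lowest levels of $T+V$.

For upper bounds, place the cut-off state $\psi_\theta$ in block $s$. For $s=0$, $s=\pm e_j$ and $s=e_1-e_2$, its energy is at most

$$
E[\theta]+\alpha^2|s|^2+o(\alpha^2),
$$

by Lemma 1 and (17). The same bound holds for the translates $s+c$, $c\in\mathbb Z$, using $\psi_{\theta+c}$. Modulo $D$, the vectors $c\pm e_j$ give $4N$ distinct blocks. This proves (i) at $U_{\rm i}=\infty$.

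The two trial states with constant $s$ lie within $o(\alpha^2)$ of the ground energy, so their span is at distance $o(1)$ from the doublet. The projector onto Tao–Thouless sequences commutes with $H_\infty$. Its restriction to the doublet is then a projector close to the identity, and must equal the identity. This proves (ii) at $U_{\rm i}=\infty$.

For $U_{\rm i}/M^3\to\infty$ we have $\eta=o(\alpha^2)$. Then (8) gives (i). By (7), the doublet is at distance $o(1)$ from that of $H_\infty$, which gives (ii). ∎

**Chern number calculation —** We prove part (iii). For real $\sigma$, multiply $\psi_\sigma(u)$ by a continuous cutoff that equals one for $|u-\sigma|^2\le M^{1.05}/2$ and vanishes beyond $M^{1.05}$. Place particle $j$ in column $2j+u_j$ with the plane wave $e^{i\alpha(2j+\sigma)y}$, and attach the phase (10).

This defines a physical state $\Phi_\sigma(\theta_x)$ that is continuous in both variables and periodic in $\theta_x$. The map $D$ leaves the physical configuration unchanged, while raising $\sigma$ by two and $W$ by one. Hence

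$$
\Phi_{\sigma+2}=e^{2\pi i\theta_x}\Phi_\sigma .
$$

The states $\Phi_{\theta_y}$ and $\Phi_{\theta_y+1}$ are orthogonal and, as shown above, uniformly close to the doublet. Their projections onto it form a continuous frame for $0\le\theta_y\le1$. At $\theta_y=1$ this frame is the projection of $(\Phi_1,e^{2\pi i\theta_x}\Phi_0)$. The transition matrix to the frame at $\theta_y=0$ has determinant $-e^{2\pi i\theta_x}$, which winds once. The total Chern number is therefore $\pm1$. ∎

**Selection rules and pinning —** At zero twist, the magnetic translation $b^\dagger_{x,k}\to b^\dagger_{x+1,k+1}$ maps block $s$ to block $s+1$. It permutes the $L$ blocks $c+e_1-e_2$ cyclically, and each has the same $K_y$ as the constant block $c$. Their trial states therefore span every translation symmetry type of the doublet. They are orthogonal to the two constant-block trial states and lie at most $(2+o(1))\alpha^2$ above them. The min–max principle within each symmetry type gives the bound stated in the main text.

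For pinning, let $P_{\rm d}$ project onto an isolated doublet. It commutes with the magnetic translations, so

$$
\operatorname{Tr}(P_{\rm d}\,n_{1,1})=\frac{2N}{L_xL_y}=\frac1{L_y}.
$$

Adding $\delta\,n_{1,1}$ with $\delta\ge0$ cannot lower $E_0$. By min–max it raises $E_1$ by at most $\delta\|P_{\rm d}n_{1,1}P_{\rm d}\|\le\delta/L_y$.
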